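\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\title{{\bf On large 3-nets with many points on an algebraic curve}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\begin{document}
\maketitle

\begin{abstract}
We study dual $3$-nets in $PG(2,\K)$, where $\K$ is an algebraically closed field of characteristic zero, with no assumption on the underlying Latin square. We prove that a dual $3$-net of large order $n$ lies on a plane cubic or is of tetrahedron type, and hence realizes a group, as soon as a curve of bounded degree contains $(\frac12+\delta)n$ points of one component and $n^{1-c}$ points of another. The same conclusion holds if a single line contains $\delta n$ points. Both statements fail in positive characteristic.
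\end{abstract}

\section{Introduction}

A \emph{$3$-net} of order $n$ in a projective plane is made up of three disjoint families of $n$ lines, arranged so that the common point of two lines from different families lies on exactly one line of each family. The concurrent triples are recorded by a Latin square, that is, by the multiplication table of a quasigroup, and the $3$-net is said to \emph{realize} this quasigroup. Over the complex numbers, $3$-nets come from pencils of curves with three completely reducible members. This explains their role in the theory of line arrangements, see \cite{yuz}.

We work in the dual of the plane $PG(2,\K)$ over an algebraically closed field $\K$ of characteristic $p\geq0$. A \emph{dual $3$-net} of order $n$ is a triple $\Lambda=(\Lambda_1,\Lambda_2,\Lambda_3)$ of disjoint sets of $n$ points, its \emph{components}, such that a line which meets two components contains exactly one point of each of the three. There are $n^2$ such lines, the \emph{lines of $\Lambda$}, and $n$ of them pass through each point of $\Lambda$. We call $\Lambda$ \emph{algebraic} if it lies on a plane cubic. It is of \emph{tetrahedron type} if each $\Lambda_i$ splits into two subsets lying on opposite sides of a fixed complete quadrangle, and the subsets on the sides of each of the four triangles form a dual $3$-net. Nets of tetrahedron type realize dihedral groups \cite{knp3}.

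For $p=0$, the dual $3$-nets which realize a group are known. By work of Yuzvinsky \cite{yuz}, Korchm\'aros, Nagy and Pace \cite{knp3}, and Nagy and Pace \cite{np}, they are algebraic or of tetrahedron type, unless the group is the quaternion group of order $8$. Much less is known for other Latin squares. There are non-group examples of orders $5$ and $6$ \cite{stipins,urzua}, and there are restrictions for diassociative loops \cite{kn}. For arbitrary Latin squares, Blokhuis, Korchm\'aros and Mazzocca \cite{bkm} showed that if a whole component lies on a line then the other two lie on a conic. The main question is whether the two known families exhaust the dual $3$-nets of large order.

The following theorem answers this question for nets with enough points on a curve of bounded degree.

\begin{theorem}\label{main}
For every $d\geq1$ there is $c>0$, and for every $\delta>0$ there is then $n_0$, with the following property. Let $\Lambda$ be a dual $3$-net of order $n\geq n_0$ in $PG(2,\K)$, where $p=0$. Assume that one of the following holds.
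\begin{itemize}
\item[\rm(I)] A curve of degree at most $d$ contains at least $(\frac12+\delta)n$ points of $\Lambda_1$ and at least $n^{1-c}$ points of $\Lambda_2$.
\item[\rm(II)] A curve of degree at most $d$, none of whose irreducible components is a cubic, contains at least $\delta n$ points of $\Lambda_1$ and at least $n^{1-c}$ points of $\Lambda_2$.
\item[\rm(III)] A line contains at least $\delta n$ points of $\Lambda_1$.
\end{itemize}
Then $\Lambda$ is algebraic or of tetrahedron type, and it realizes a cyclic group, a product of two cyclic groups, or a dihedral group.
\end{theorem}

Both families satisfy (I) with $d=6$, so the theorem characterizes them among all dual $3$-nets of large order. By (III), a large $3$-net which does not realize a group has only $o(n)$ concurrent lines. We do not settle the question in full: a non-group net which stays away from all curves of bounded degree is not excluded. The proof gives no explicit value of $n_0$.

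The closest earlier results on curves are due to Elekes and Szab\'o \cite{es} and to Raz, Sharir and de Zeeuw \cite{rsz}. They show that three irreducible curves carrying many collinear triples form a cubic, and we use this as Theorem \ref{rsz}. In our setting the third curve is not given, and in (III) neither is the second. Moreover, the conclusion concerns every point of $\Lambda$, and the nets of tetrahedron type do not lie on a cubic.

The proof has three steps. Section \ref{sec_line} treats a line with many points. Section \ref{sec_curve} shows that the proportion $\mu_i$ of $\Lambda_i$ lying on curves of bounded degree is $1$ for each $i$. Section \ref{sec_one} determines the nets with this property. Section \ref{sec_p} gives counterexamples for $p>0$.

\section{$|\Lambda_1\cap\ell|\geq4\sqrt n$}\label{sec_line}

Represent the points of $\Lambda$ by vectors, and for a linear form $\xi$ put
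\[F_i(\xi)=\prod_{x\in\Lambda_i}\xi(x).\]
The curves $F_1=0$ and $F_2=0$ of the dual plane meet in $n^2$ distinct points, the lines of $\Lambda$, and $F_3$ vanishes at all of them. By Noether's theorem the $F_i$ can be rescaled so that
\begin{equation}\label{pencil}
F_1+F_2+F_3=0,
\end{equation}
see also \cite[Section 2]{knpk}.

\begin{lemma}\label{directions}
Let $p=0$. Through any point $O$ of the plane there are at least $n$ lines containing a point of $\Lambda$ other than $O$.
\end{lemma}
\begin{proof}
This is clear if $O$ belongs to $\Lambda$. Otherwise, restrict \eqref{pencil} to the pencil of lines through $O$. We obtain three nonzero binary forms of degree $n$. A common zero of two of them is a line of $\Lambda$, and it is a simple zero of all three. Suppose that there are $g$ such zeros, and divide them out. If $g<n$, the quotients are coprime forms of degree $n-g$ with sum zero. By the Mason--Stothers theorem \cite{stothers}, they have at least $n-g+2$ distinct zeros altogether.
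\end{proof}

The next result extends the theorem of \cite{bkm} quoted above to lines which contain only part of a component. The second half of its proof is a Cayley--Bacharach argument of the kind used in \cite{ep}.

\begin{proposition}\label{richline}
Suppose that a line $\ell$ contains $m\geq4\sqrt n$ points of $\Lambda_1$, and that $p=0$ or $p\geq m$. Then $\Lambda_2\cup\Lambda_3$ lies on a curve of degree at most $8n/m$.
\end{proposition}
\begin{proof}
The line $\ell$ is disjoint from $X=\Lambda_2\cup\Lambda_3$. Take it as the line at infinity, write the points of $X$ as $(a,b,1)$, and put $\xi=(u,v,1)$. Then $F_1$ vanishes to order $m$ at $u=v=0$, so \eqref{pencil} gives
\[\prod_{\Lambda_2}(1+ua+vb)\equiv\prod_{\Lambda_3}(1+ua+vb)\pmod{(u,v)^m}.\]
Taking logarithms, we see that the sums of $(ua+vb)^j$ over $\Lambda_2$ and over $\Lambda_3$ agree for $1\leq j<m$. They also agree for $j=0$. Hence
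\begin{equation}\label{moments}
\sum_{x\in\Lambda_2}g(x)=\sum_{x\in\Lambda_3}g(x)\quad\mbox{for every form $g$ of degree less than $m$.}
\end{equation}

Put $j=\lfloor m/2\rfloor$, and let $I$ be the space of forms of degree $j$ vanishing on $X$. It is nonzero, since $\binom{j+2}2>2n$. Let $S$ be the greatest common divisor of $I$, let $s$ be its degree, and let $X'$ be the set of points of $X$ where $S\neq0$.

Suppose that $X'$ is not empty. Then $e=j-s>0$, and two general members of $I/S$ are coprime forms of degree $e$ vanishing on $X'$. A complete intersection of two curves of degree $e$ imposes independent conditions on forms of degree $2e-2$. Thus some form $h$ of this degree vanishes at all points of $X'$ but one. Now $Sh$ has degree less than $m$ and is nonzero at exactly one point of $X$, which contradicts \eqref{moments}.

Therefore $S$ vanishes on $X$, and $I$ consists of all multiples of $S$ of degree $j$. As $I$ has codimension at most $2n$,
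\[2n\geq\binom{j+2}2-\binom{j-s+2}2=\frac{s(2j+3-s)}2\geq\frac{sm}4.\qedhere\]
\end{proof}

\section{$\mu_1>0$}\label{sec_curve}

In this section and the next, $p=0$. A net and a curve are defined over a finitely generated field, which embeds in $\mathbb C$, so we may take $\K=\mathbb C$. Implied constants depend on the degrees of the curves involved. We need two incidence bounds.

\begin{theorem}[{\cite[Theorem 6.1]{rsz}}]\label{rsz}
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be irreducible plane curves, not necessarily distinct, and let $X_i\subset\Gamma_i$ have at most $n$ points. Unless $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ has degree at most $3$, there are $O(n^{11/6})$ collinear triples of distinct points in $X_1\times X_2\times X_3$.
\end{theorem}

\begin{lemma}\label{richcurves}
For every $D$ there is $\sigma\in(0,1/100)$ such that the following holds for large $n$. Let $\Gamma,\Gamma'$ be irreducible plane curves of degree at most $D$, and let $X\subset\Gamma$ and $X'\subset\Gamma'$ have at most $n$ points. Then at most $n^{1.01}$ irreducible curves of degree at most $D$ in $\Gamma\times\Gamma'$ contain $n^{1-\sigma}$ or more points of $X\times X'$.
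\end{lemma}
\begin{proof}
Project $\Gamma$ and $\Gamma'$ linearly to a line, so that $X$ and $X'$ map injectively to $\mathbb C$. The curves in question map to irreducible plane curves of bounded degree $D'$, and boundedly many of them have the same image. Put $k=D'^2+1$. By \cite[Theorem 1.3]{ssz}, for every $\varepsilon>0$ the number of incidences between $N$ such plane curves and $n^2$ points is
\[O\bigl(n^{\frac{2k}{2k-1}+\varepsilon}N^{\frac{2k-2}{2k-1}}+n^2+N\bigr).\]
If this is at least $Nn^{1-\sigma}$, then $N=O(n^{1+(2k-1)(\sigma+\varepsilon)})$. Take $\sigma$ and $\varepsilon$ small.
\end{proof}

We will find the third curve by composing two perspectivities, an idea which goes back to \cite{ess}. The next lemma says that such a composition nearly determines its two centers.

\begin{lemma}\label{centers}
Let $\Gamma_1,\Gamma_2$ be irreducible plane curves, where $\Gamma_1$ is not a line. Let $\gamma\subset\Gamma_2\times\Gamma_2$ be an irreducible curve on which both projections are nonconstant. Let $W(\gamma)$ be the set of pairs $(z,z')$ of distinct points off $\Gamma_1\cup\Gamma_2$ with the following property: for infinitely many $(y,y')\in\gamma$ there is $x\in\Gamma_1\setminus\{y,y'\}$ such that $z\in xy$ and $z'\in xy'$. Then the constructible set $W(\gamma)$ has dimension at most $1$, and both of its projections have finite fibres.
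\end{lemma}
\begin{proof}
Fix $z$. The triples $(x,y,y')$ with $(y,y')\in\gamma$ and $x\in\Gamma_1\cap zy$ form a curve. If $(z,z')\in W(\gamma)$, then all lines $xy'$ coming from some component of this curve pass through $z'$. There are infinitely many such lines, so the component determines $z'$. This proves that the fibres are finite, the other projection being symmetric.

Suppose that $W(\gamma)$ has dimension $2$. The quintuples $(z,z',x,y,y')$ then form a variety of dimension $3$. Near a general point of a component which dominates the $z$-plane, $z$ and $y$ are local coordinates, $z'=g(z)$ for a local biholomorphism $g$, and $y'=h(y)$ with $h$ nonconstant. For fixed $x$ and $y$, the map $g$ sends a piece of the line $xy$ into the line $xh(y)$.

Hence, in affine coordinates, the cubic form $\det(Dg(\xi),D^2g(\xi,\xi))$ vanishes for an open set of points and directions $\xi$. It therefore vanishes identically. Thus $g$ maps lines to lines locally, and so it is a projectivity. Fixing $x$ and varying $y$, we see that $g$ preserves the pencil of lines through $x$. So $g$ fixes infinitely many points of $\Gamma_1$. As $\Gamma_1$ is not a line, $g$ is the identity. This contradicts $z\neq z'$.
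\end{proof}

Assume now that Theorem \ref{main} fails for some $d$ and $\delta$, where $c=s(d)/2$ and $s(d)$ is given by Lemma \ref{third} below. Take a sequence of counterexamples whose orders tend to infinity, all satisfying the same one of (I), (II), (III). Let $\Lambda$ be their ultraproduct. It is a dual $3$-net of infinite order $n$ over an ultrapower of $\mathbb C$. A \emph{curve} now has finite degree, so it is given by a sequence of curves of bounded degree. All preceding results remain valid for internal sets, that is, for ultraproducts of finite sets. We write $o(N)$ for a quantity whose ratio to $N$ is infinitesimal.

Each $\Lambda_i$, and the set of lines of $\Lambda$, carries the Loeb probability measure, which extends the normalized counting measure of internal sets. We use the following standard facts, see \cite{elek}. A measurable set differs from an internal set by a null set, and it contains internal sets of almost the same measure. Fubini's theorem holds. In particular, if $X\subset\Lambda_i$ and $Y\subset\Lambda_j$ with $i\neq j$, then the measure of the set of lines of $\Lambda$ meeting $X$ and $Y$ is the product of the measures of $X$ and $Y$.

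A \emph{carrier} of $\Lambda_i$ is an irreducible curve which contains a subset of $\Lambda_i$ of positive measure. Distinct irreducible curves meet in finitely many points, so there are at most countably many carriers. Let $\Lambda_i^0$ be the set of points of $\Lambda_i$ which lie on a carrier of $\Lambda_i$, and let $\mu_i$ be its measure. Each of (I), (II), (III) gives $\mu_1>0$.

\begin{lemma}\label{third}
For every $d$ there is $s=s(d)>0$ such that the following holds, for any numbering of the components. Let $\Gamma_1$ be a carrier of $\Lambda_1$, and let $\Gamma_2$ be an irreducible curve containing $m\geq n^{1-s}$ points of $\Lambda_2$, both of degree at most $d$. Let $Z\subset\Lambda_3$ be an internal set which meets every curve in $o(n)$ points. Then only $o(nm)$ lines of $\Lambda$ meet each of $\Lambda_1\cap\Gamma_1$, $\Lambda_2\cap\Gamma_2$ and $Z$.
\end{lemma}
\begin{proof}
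Let $\cL$ be the set of these lines. Each point of $Z$ lies on at most $m$ of them. If $\Gamma_1$ is a line, then $|Z|=o(n)$ by Proposition \ref{richline}, and we are done. So assume that $\Gamma_1$ is not a line. We may also delete from $Z$ its $o(n)$ points on $\Gamma_1\cup\Gamma_2$. Suppose that $|\cL|\geq\eta nm$ for a real number $\eta>0$. All curves to which we apply Lemma \ref{richcurves} have degree bounded in terms of $d$. Let $\sigma$ correspond to this bound, and put $s=\sigma/4$.

By the Cauchy--Schwarz inequality, there are at least $\eta^2nm^2/2$ ordered pairs of distinct lines $xyz$ and $xy'z'$ in $\cL$ through a common point $x\in\Lambda_1$. A given pair $(z,z')$ occurs at most $n$ times. The pairs occurring fewer than $n^{1-3s}$ times contribute at most $n^{3-3s}$ in total. Hence at least $n^{2-3s}$ pairs $(z,z')$ occur $n^{1-3s}$ times or more.

For such a pair, the corresponding triples $(x,y,y')$ have distinct values of $y$ and distinct values of $y'$. They lie on the curve of bounded degree in $\Gamma_1\times\Gamma_2\times\Gamma_2$ defined by the two collinearity conditions. Take a component of this curve containing the most triples, and project it to $\Gamma_2\times\Gamma_2$. We obtain an irreducible curve $\gamma$ with at least $n^{1-4s}$ points of $\Lambda_2\times\Lambda_2$, and $(z,z')\in W(\gamma)$.

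By Lemma \ref{richcurves}, there are at most $n^{1.01}$ such curves, so one of them serves at least $n^{0.98}$ pairs. By Lemma \ref{centers}, at least $n^{0.97}$ of the first entries $z$ of these pairs lie on one irreducible curve $\Gamma_3$. Each of them is on at least $n^{0.99}$ lines of $\cL$. Theorem \ref{rsz} now shows that $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ has degree at most $3$. Since $\Gamma_1$ is not a line and $\Gamma_3\neq\Gamma_1,\Gamma_2$, it follows that $\Gamma_1=\Gamma_2$ is a conic.

In this remaining case, let $\iota_z$ be the involution of the conic with center $z$. There are at least $\eta^2n^2m/2$ ordered pairs of distinct lines $xyz$ and $x'yz'$ in $\cL$ through a common point $y\in\Lambda_2$. A given pair $(z,z')$ occurs at most $m$ times. So, for some real $\eta'>0$, at least $\eta'n^2$ pairs $(z,z')$ occur $\eta'm$ times or more. For these pairs, the graph of $\iota_{z'}\iota_z$ contains $\eta'm$ points of $\Lambda_1\times\Lambda_1$. By Lemma \ref{richcurves}, there are at most $n^{1.01}$ such maps.

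The map $\iota_{z'}\iota_z$ determines the line $zz'$, which cuts out its fixed points with their multiplicities. Together with $z$, it determines $z'$. Put $k_\ell=|Z\cap\ell|$ for a line $\ell$. Then at most $n^{1.91}$ of our pairs span a line with $k_\ell\leq n^{0.9}$. There are at most $2n^{0.1}$ lines with $k_\ell>n^{0.9}$, and over these lines $\sum k_\ell\leq2n$. They contain at most $\sum k_\ell^2\leq2n\max k_\ell=o(n^2)$ pairs. This is a contradiction.
\end{proof}

Let $\tau=(\Gamma_1,\Gamma_2,\Gamma_3)$, where $\Gamma_i$ is a carrier of $\Lambda_i$. A line of $\Lambda$ is \emph{of type $\tau$} if its point in $\Lambda_i$ lies on $\Gamma_i$ for each $i$. We call $\tau$ \emph{linked} if the lines of type $\tau$ have positive measure. In that case the union of the $\Gamma_i$ has degree at most $3$, by Theorem \ref{rsz}. A line cannot carry two components, and a conic has no three collinear points. Hence a linked triple consists of an irreducible cubic taken three times, or a conic taken twice and a line, or three distinct lines.

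\begin{proposition}\label{full}
We have $\mu_1=\mu_2=\mu_3=1$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{third} to two carriers of different components, and to internal subsets of the third component which avoid all its carriers. It shows that almost every line of $\Lambda$ which meets two of the sets $\Lambda_i^0$ also meets the third. Suppose that two of the $\mu_i$ are positive. Then $\mu_1\mu_2=\mu_1\mu_3=\mu_2\mu_3$, so the $\mu_i$ have a common value $\mu$. The lines meeting at least one $\Lambda_i^0$ have measure $3(\mu-\mu^2)+\mu^2\leq1$. Therefore
\begin{equation}\label{half}
\mu\leq\tfrac12\quad\mbox{or}\quad\mu=1.
\end{equation}

If some carrier is a line, then two of the $\mu_i$ equal $1$ by Proposition \ref{richline}, and so $\mu=1$. This covers case (III).

In cases (I) and (II), one component $\Gamma_1$ of the given curve is a carrier of $\Lambda_1$, and one component $\Gamma_2$ contains $m\geq n^{1-s}$ points of $\Lambda_2$. Exactly $|\Lambda_1\cap\Gamma_1|\,m$ lines of $\Lambda$ meet $\Lambda_1\cap\Gamma_1$ and $\Lambda_2\cap\Gamma_2$. So the conclusion of Lemma \ref{third} fails for $Z=\Lambda_3$, which means that $\Lambda_3$ has a carrier. Thus $\mu_1,\mu_3>0$. In case (I) we get $\mu=1$ from \eqref{half}. In case (II), $\Gamma_1$ belongs to a linked triple, as there are only countably many carriers. Since $\Gamma_1$ is not a cubic, this triple contains a line, and again $\mu=1$.
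\end{proof}

\section{$\mu_1=\mu_2=\mu_3=1$}\label{sec_one}

By Proposition \ref{full}, almost every line of $\Lambda$ is of some linked type.

Let $\tau=(\Gamma_1,\Gamma_2,\Gamma_3)$ be linked, let $\cC$ be the cubic $\Gamma_1\cup\Gamma_2\cup\Gamma_3$, and let $\Gamma_i^*$ be the set of nonsingular points of $\cC$ on $\Gamma_i$. We recall the group law of $\cC$, see \cite{gt,knp3}. There is a group $G$, which is an elliptic curve, the multiplicative group or the additive group, and there are isomorphisms $\varphi_i:\Gamma_i^*\to G$ such that three distinct points $x_i\in\Gamma_i^*$ are collinear if and only if
\[\varphi_1(x_1)+\varphi_2(x_2)+\varphi_3(x_3)=0.\]
We can take $\varphi_i=\varphi_j$ whenever $\Gamma_i=\Gamma_j$.

Let $D_i$ be the divisor cut on $\Gamma_i$ by the other irreducible components of $\cC$. We call $(\Gamma_i,D_i)$ a \emph{marked carrier} of $\Lambda_i$, and say that $\tau$ contains it. If $\cC$ is irreducible then $D_i=0$. Otherwise $\Gamma_i\cong\mathbb P^1$ and $D_i$ has degree $2$. In that case the translations of $G$ act on $\Gamma_i$ as the group $T(D_i)$, which consists of the identity and the M\"obius transformations with fixed divisor $D_i$. Different divisors give groups with trivial intersection.

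Say that $x\in\Lambda_i$ is \emph{active} for $\tau$ if a non-infinitesimal proportion of the $n$ lines of $\Lambda$ through $x$ are of type $\tau$.

\begin{lemma}\label{marks}
If the linked triples $\tau$ and $\tau'$ contain different marked carriers of $\Lambda_i$, then almost no point of $\Lambda_i$ is active for both.
\end{lemma}
\begin{proof}
Take $i=1$. We may assume that the two marked carriers are $(\Gamma,D)$ and $(\Gamma,D')$ with the same curve $\Gamma$. Then both cubics are reducible. Suppose that the claim is false. Then there are at least $\eta n^3$ pairs consisting of a line $xyz$ of type $\tau$ and a line $xy'z'$ of type $\tau'$ with the same $x\in\Lambda_1$, where $\eta>0$ is real. We may discard the lines whose points include a singular point of the corresponding cubic.

For fixed $y$, the group law of $\tau$ gives a M\"obius map $\psi_y:x\mapsto z$. It has the form $\psi_y=\psi t_y$, where $\psi$ is fixed and $y\mapsto t_y\in T(D)$ is injective. Similarly, $\tau'$ gives $\psi'_{y'}=\psi't'_{y'}$ with $t'_{y'}\in T(D')$. Since $T(D)\cap T(D')$ is trivial, the maps $\psi'_{y'}\psi_y^{-1}$ are distinct for distinct pairs $(y,y')$. A pair $(y,y')$ occurs at most $n$ times. So, for some real $\eta'>0$, at least $\eta'n^2$ of these maps have $\eta'n$ points of $\Lambda_3\times\Lambda_3$ on their graph. This contradicts Lemma \ref{richcurves}.
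\end{proof}

For a marked carrier $P$ of $\Lambda_i$, let $X_P$ be the set of points of $\Lambda_i$ which are active for some linked triple containing $P$. By Lemma \ref{marks} and Fubini's theorem, the sets $X_P$ have positive measure and partition $\Lambda_i$ up to a null set. Moreover, almost every line of $\Lambda$ which meets $X_P$ has a type containing $P$. As the lines meeting $X_P$ and $X_{P'}$ have positive measure, we obtain the following property.
\begin{itemize}
\item[$(*)$] Any two marked carriers of different components are contained in a common linked triple.
\end{itemize}

\begin{lemma}\label{config}
Either there is only one linked triple, or the linked triples are the four triangles of a complete quadrangle. In the second case the marked carriers are the six sides, each marked with its two vertices, and each component is carried by a pair of opposite sides.
\end{lemma}
\begin{proof}
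If an irreducible cubic is a carrier, then by $(*)$ it is the only carrier.

Suppose that a conic $Q$ is a carrier, say of $\Lambda_1$ with mark $D$. Let $L$ be the line which cuts out $D$. A linked triple containing $(Q,D)$ has the cubic $Q\cup L$. So by $(*)$, the only possible marked carriers of $\Lambda_2$ and $\Lambda_3$ are $(Q,D)$ and $L$, the latter marked by its intersection with $Q$. The line $L$ cannot carry both components; say it does not carry $\Lambda_2$. Then $Q$ does not carry $\Lambda_3$, since $(*)$ would give the linked triple $(Q,L,Q)$. Hence $(Q,D)$ is the only marked carrier of $\Lambda_2$, and $L$ is the only carrier of $\Lambda_3$. It follows that $(Q,Q,L)$ is the only linked triple.

Now let all carriers be lines. Suppose that three lines through a point $O$ form a linked triple. Each of them is marked with $2O$, so by $(*)$ every carrier passes through $O$. Finitely many carriers contain all but $n/10$ points of each component. This contradicts Lemma \ref{directions}.

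Thus every linked triple is a triangle, and a marked carrier is given by a pair of distinct points, which we call an edge. By $(*)$, two edges of different components share a vertex, and the edge which closes the triangle belongs to the third component. Edges of different components lie on different lines.

Let $V_2V_3$, $V_1V_3$, $V_1V_2$ be edges of $\Lambda_1,\Lambda_2,\Lambda_3$, respectively. If there is another edge, we may assume that it belongs to $\Lambda_1$. It shares a vertex with $V_1V_3$ and with $V_1V_2$, so it has the form $V_1V_4$. Closing triangles, we find the edges $V_2V_4$ of $\Lambda_2$ and $V_3V_4$ of $\Lambda_3$. No three of the $V_j$ are collinear. Any edge of $\Lambda_1$ shares a vertex with each of $V_1V_3$, $V_2V_4$, $V_1V_2$ and $V_3V_4$, so it is $V_2V_3$ or $V_1V_4$. The same argument applies to the other components.
\end{proof}

We write $X\approx X'$ if the symmetric difference of the internal sets $X$ and $X'$ has $o(n)$ elements. Changing each $X_P$ by a null set, we take it to be internal. The next lemma is a form of a well-known fact about almost closed sets, compare \cite{fournier}.

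\begin{lemma}\label{cosets}
Let the linked triple $\tau$ contain $P_1,P_2,P_3$, and identify $X_i=X_{P_i}$ with a subset of $G$ by means of $\varphi_i$. There is an internally finite subgroup $H$ of $G$ with cosets $Y_i\approx X_i$ such that $Y_1+Y_2+Y_3=H$.
\end{lemma}
\begin{proof}
By Lemma \ref{config}, any two of the $P_i$ lie in no linked triple other than $\tau$. So, if $\{i,j,k\}=\{1,2,3\}$, then $-x-y\in X_k$ for almost all $(x,y)\in X_i\times X_j$. Counting the triples with sum zero, we see that the $X_i$ have the same measure. After deleting $o(n)$ elements from each $X_i$, we may therefore assume that
\[-x-X_j\approx X_k\quad\mbox{for every $x\in X_i$.}\]
It follows that $X_j+g\approx X_j$ whenever $g\in X_i-X_i$ and $i\neq j$. Also, $X_j+g\approx X_j$ implies $g\in X_j-X_j$. Hence the three difference sets are the same set $H$, and $H=\{g:X_1+g\approx X_1\}$ is a subgroup. Each $X_i$ lies in a coset $Y_i$ of $H$. The identity
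\[\sum_{g\in H}|X_1\cap(X_1+g)|=|X_1|^2\]
gives $|H|=|X_1|+o(n)$, so $Y_i\approx X_i$. Finally, $X_1\times X_2\times X_3$ contains a triple with sum zero.
\end{proof}

This gives a set $Y_P\approx X_P$ on each marked carrier $P=(\Gamma,D)$. In the quadrangle case, $P$ lies in two triangles and so receives two such sets. Both are orbits of internally finite subgroups of the abelian group $T(D)$. Their intersection is an orbit of the intersection of these subgroups, and it is more than half of each. So the two sets coincide.

From now on, let $Y_i$ be the union of the sets $Y_P$ over the one or two marked carriers of $\Lambda_i$. Then $Y_i\approx\Lambda_i$. The $Y_i$ are pairwise disjoint: different components have carriers which meet only in excluded singular points, or they lie on the same curve and give distinct cosets of $H$. By Lemma \ref{cosets}, a line joining points of two of the $Y_i$ contains a point of the third.

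It remains to remove the exceptional points.

\begin{theorem}\label{exact}
We have $\Lambda_i=Y_i$ for $i=1,2,3$.
\end{theorem}
\begin{proof}
Suppose that $x\in\Lambda_1\setminus Y_1$. All but $o(n)$ of the $n$ lines of $\Lambda$ through $x$ meet $Y_2$ and $Y_3$. Each of them then contains a point of $Y_1$. This point differs from $x$, so it is not in $\Lambda_1$. Different lines give different points, and hence $|Y_1\setminus\Lambda_1|\geq n-o(n)$. This is a contradiction. By symmetry, $\Lambda_i\subset Y_i$ for each $i$.

Suppose that $x^*\in Y_1\setminus\Lambda_1$. A line through $x^*$ contains at most two points of $\Lambda_2$, so at least $n/2$ lines join $x^*$ to a point $y\in\Lambda_2$. Each of them meets $Y_3$, so all but $o(n)$ of them meet $\Lambda_3$. These are lines of $\Lambda$, and each contains a point $x\in\Lambda_1$ different from $x^*$.

If there is only one linked triple, such a line meets the cubic in four points without being a component of it, which is impossible. In the quadrangle case, $x$ and $x^*$ belong to the sets $Y_P$ of opposite sides. Hence the pairs $(x,y)$ and $(x^*,y)$ are completed by points of $Y_3$ on two opposite sides. These two points are distinct, except on at most one of our lines, and only one of them can be in $\Lambda_3$. Thus $|Y_3\setminus\Lambda_3|\geq n/2-o(n)$, again a contradiction.
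\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{config} and Theorem \ref{exact}, $\Lambda$ either consists of three cosets of $H$ on a cubic, or is of tetrahedron type. By \L o\'s's theorem, the same is true for almost all nets in our sequence. In the first case they realize a finite subgroup of an elliptic curve or of the multiplicative group, which is cyclic or a product of two cyclic groups. In the second case they realize a dihedral group \cite{knp3}. So they are not counterexamples, and the theorem is proved.
\end{proof}

\section{$p>0$}\label{sec_p}

The assumption $p=0$ cannot be dropped from Theorem \ref{main}.

\begin{proposition}
For suitable $p>0$ and $\K$, there are dual $3$-nets of arbitrarily large order in $PG(2,\K)$ which lie on $15$ concurrent lines and realize no group.
\end{proposition}
\begin{proof}
Specialize the non-group dual $3$-net $\Lambda$ of order $5$ from \cite{stipins} to a finite field $\mathbb F_q$, and represent its points by vectors in $\mathbb F_q^3$. Let $U\subset\K$ be a finite $\mathbb F_q$-subspace. Let $v\in\K^3$ have coordinates which are algebraically independent over $\mathbb F_q(U)$. Put
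\[\Lambda_i'=\{a+uv:a\in\Lambda_i,\ u\in U\}.\]
Let $a,b$ belong to different components of $\Lambda$, and let $x$ be any point of $\Lambda$. The determinant of $a+uv$, $b+u'v$, $x+u''v$ equals
\[\det(a,b,x)+v\cdot(u\,b\times x+u'\,x\times a+u''\,a\times b).\]
By the choice of $v$, it vanishes if and only if $x=\alpha a+\beta b$ for some $\alpha,\beta\in\mathbb F_q$ and $u''=\alpha u+\beta u'$. Hence $\Lambda'$ is a dual $3$-net of order $5|U|$, and it lies on $15$ lines through $v$. It contains $\Lambda$ as a subnet. Subnets of a net realizing a group also realize groups, so $\Lambda'$ realizes no group.
\end{proof}

These examples have $p\leq n$. We do not know whether Theorem \ref{main} remains true for $p>n$.

\end{document}
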